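\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stable generalized complex structures\\ and removable singularities}
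\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Cavalcanti and Gualtieri, stable generalized complex structures are the same as complex log symplectic forms, and their gauge equivalence classes are the same as co-oriented elliptic symplectic structures with zero elliptic residue. We give a short and elementary proof of both statements, including the formula for the class of the three-form. It rests on one observation: a function whose products with $x$ and with $y$ extend smoothly across $\{x=y=0\}$ extends smoothly itself.
\end{abstract}

\tableofcontents

\section*{Introduction}

A generalized complex structure~\cite{Hitchin,Gualtieri} carries a natural section of its anticanonical bundle, and is symplectic, up to a $B$-field, wherever this section is nonzero. It is called \emph{stable} if the section is transverse to zero. The main theorem of Cavalcanti and Gualtieri~\cite{CG} says that a stable structure remains symplectic, in a suitable sense, across the zero locus $D$. If the background 3-form $H$ is fixed, stable structures correspond to complex log symplectic forms~\cite[Theorem 3.2]{CG}. If $H$ may vary, their gauge equivalence classes are classified by the underlying real Poisson structure and a co-orientation of $D$, and the class of $H$ is computed by a residue~\cite[Theorem 3.7]{CG}. Much of the later work on the subject starts from this correspondence; see for instance~\cite{CK,CKW,CW}.

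The original proof of the first statement passes to the total space of the canonical bundle, constructs a generalized Calabi--Yau structure of type 1 there, and descends to the manifold using Atiyah algebroids and Dirac reduction. The second statement is deduced from an exact sequence of de Rham complexes, whose cohomology groups are computed by sheaf theory. It also depends on the fact that a co-oriented elliptic divisor comes from exactly one complex divisor. This fact was proved by Cavalcanti, Klaasse and Witte~\cite[\S2.3]{CKW}, in the course of extending the correspondence to divisors with self-crossings, by a computation with formal power series and Malgrange's theorem on ideals of smooth functions.

In this paper we prove both statements without any of these tools. From~\cite{CG} we take only the definitions. Apart from calculus on manifolds, we use the linear algebra of pure spinors and, for the class of $H$, Poincar\'e duality. The manifold need not be compact.

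The point of view is that the correspondence is linear algebra on the complement of $D$, so that the difficulty is to extend certain tensors across $D$. Four extensions are needed for the classification: of the ratio of two local equations for $D$, of one coefficient of the Poisson structure, of the $B$-field relating two structures, and of the 3-form $H$. In each case the tensor visibly becomes smooth when multiplied by either of two independent functions vanishing on $D$, and Lemma~\ref{ext} shows that this is enough.

The lemma itself is the Koszul relation between two coordinates, the familiar mechanism behind Hartogs extension in algebraic geometry; our contribution is to reduce the classification to it. The remaining ingredients also have precedents. We recognize logarithmic forms by Saito's criterion~\cite{Saito}, a version of which occurs in the proof of~\cite[Theorem 2.19]{CG}. Clearing the pole of a spinor with a local equation is used by Goto~\cite{Goto} for forms in Darboux coordinates, and in~\cite{CG}. The relation between the spinor pairing and the Pfaffian appears in~\cite[\S3.1]{CG}, and Lemma~\ref{imag} is the surjectivity part of~\cite[Proposition 1.11]{CG} in degree two; compare also~\cite[\S4]{CKW}. Our computation of $[H]$ is the classical Stokes argument for Leray's residue formula~\cite{Leray}.

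\medskip
\noindent\emph{Organization of the paper:}

\noindent Section~\ref{sec1} contains the extension lemma (\S\ref{secext}) and its consequences for divisors (\S\ref{secdiv}) and for forms and Poisson structures (\S\ref{secforms}). Section~\ref{sec2} collects the standard facts we need about generalized complex structures. The two correspondences are proved in Section~\ref{sec3}, as Theorems~\ref{thmlog} and~\ref{thmell}.

\section{Divisors and removable singularities}\label{sec1}

Let $M$ be a manifold of dimension $2n$ without boundary, and let $j:D\hookrightarrow M$ be a properly embedded submanifold of codimension two. We call a tensor on $M\setminus D$ \emph{smooth} if it extends smoothly to $M$. The extension is unique, and an identity between smooth tensors holds on $M$ as soon as it holds on $M\setminus D$.

A \emph{defining function} for $D$ is a local smooth complex function $w$ with zero set $D$, such that $dw\wedge d\ol w\neq0$ along $D$. Near a point of $D$ we write $w=x+iy=re^{i\theta}$ and complete $x,y$ to real coordinates $x,y,x_3,\dots,x_{2n}$. The form $dx\wedge dy$ gives the co-orientation of $D$ \emph{induced} by $w$.

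\subsection{An extension lemma}\label{secext}

Recall Hadamard's lemma: a smooth function which vanishes on the common zero set of some of the coordinates is locally a combination of those coordinates, with smooth coefficients.

\begin{lemma}\label{ext}
Let $f,g$ be smooth complex functions vanishing on $D$, with $df\wedge dg\neq0$ along $D$, and let $u$ be a complex tensor field on $M\setminus D$. If $fu$ and $gu$ are smooth, then so is $u$.

In particular, if $u$ is real and $wu$ is smooth for a defining function $w$, then $u$ is smooth.
\end{lemma}

\begin{proof}
We work near a point of $D=\{x=y=0\}$ and, taking components, assume that $u$ is a function. By Hadamard's lemma, $(f,g)=(x,y)C$ for a smooth $2\times2$ matrix $C$. Along $D$ we have $df\wedge dg=\det C\,dx\wedge dy$, so $C$ is invertible near $D$. Hence $A=xu$ and $B=yu$ are smooth. Since $yA=xB$, the function $A$ vanishes on $\{x=0,\ y\ne0\}$, and so on $\{x=0\}$. By Hadamard's lemma again, $u=A/x$ is smooth. For the last statement, take $(f,g)=(w,\ol w)$.
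\end{proof}

\subsection{Factorization of elliptic divisors}\label{secdiv}

\begin{definition}
A \emph{complex divisor} is a complex line bundle with a section transverse to zero. An \emph{elliptic divisor} is a real line bundle with a section $q$ whose zero set is a critical submanifold of codimension two, with definite normal Hessian. Divisors are considered up to bundle isomorphisms which cover the identity and preserve the sections.
\end{definition}

Equivalently, a complex divisor with zero set $D$ is a maximal collection of defining functions, with domains covering $M$, whose ratios are smooth and nowhere zero; the ratios are the transition functions of the line bundle. We call these functions the \emph{local equations} of the divisor, which we also denote by $D$. They all induce the same co-orientation. We say that $D$ \emph{factorizes} an elliptic divisor if $q$ is $|w|^2$ times a nowhere vanishing section, for each local equation $w$.

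\begin{proposition}\label{factor}
Given an elliptic divisor and a co-orientation $\oo$ of its zero set, there is exactly one complex divisor which factorizes it and induces $\oo$.
\end{proposition}

\begin{proof}
Near a point of the zero set $D=\{x=y=0\}$, two applications of Hadamard's lemma give $q=Ax^2+2Bxy+Cy^2$ in a local trivialization, with $A,B,C$ smooth. Since the Hessian is definite, we may assume that $A>0$ and $AC-B^2>0$. Then $q=|w|^2$ for the defining function
\begin{equation}\label{square}
w=A^{-1/2}\bigl(Ax+By\pm i\sqrt{AC-B^2}\,y\bigr),
\end{equation}
and one choice of sign induces $\oo$. Away from $D$, take $w=1$.

Now let $w,w'$ be any two defining functions inducing $\oo$, with $|w'|^2=h|w|^2$ for a smooth positive $h$. Their ratio $u=w'/w$ satisfies
\begin{equation}
wu=w',\qquad \ol{w'}\,u=h\,\ol w.
\end{equation}
Along $D$, the form $d\ol{w'}$ is nowhere a complex multiple of $dw$, because $\ol{w'}$ and $w$ induce opposite co-orientations. So $u$ is smooth by Lemma~\ref{ext}, and it is nowhere zero as $|u|^2=h$. This shows both that our local functions define a complex divisor and that this divisor is unique.
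\end{proof}

\subsection{Logarithmic and elliptic forms}\label{secforms}

Let $w$ be a local equation of a complex divisor $D$. The \emph{logarithmic tangent bundle} $T(-\log D)$ has as sections the complex vector fields $X$ for which $X(w)/w$ is smooth. It has the local frame $w\del_w,\del_{\ol w},\del_{x_k}$, and we write $a:T(-\log D)\to T_\CC M$ for its anchor. We regard the sections of $\wedge^\bullet T(-\log D)^*$, called \emph{logarithmic forms}, as forms on $M\setminus D$. Thus the logarithmic 2-forms are those which may be written locally as
\begin{equation}\label{logform}
\sigma=d\log w\wedge\alpha+\beta,\qquad \alpha,\beta\text{ smooth complex forms}.
\end{equation}
For such a form, both $w\sigma$ and $w\,d\sigma=-dw\wedge d\alpha+w\,d\beta$ are smooth.

By~\eqref{square}, any elliptic divisor is locally given by $|w|^2$ for a defining function $w$. Its \emph{elliptic tangent bundle} $T(-\log|D|)$ has as sections the real vector fields $X$ for which $X(|w|^2)/|w|^2$ is smooth. This quotient is $u+\ol u$, where $u=X(w)/w$. When it is smooth, so are $wu=X(w)$ and $\ol wu=\ol w(u+\ol u)-X(\ol w)$, and hence so is $u=(d\log r+i\,d\theta)(X)$, by Lemma~\ref{ext}. Therefore $r\del_r,\del_\theta,\del_{x_k}$ is a local frame, and the \emph{elliptic} 2-forms are those which may be written locally as
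\begin{equation}\label{ellform}
\omega=c\,d\log r\wedge d\theta+d\theta\wedge\alpha_1+d\log r\wedge\alpha_2+\gamma,
\end{equation}
with $c,\alpha_1,\alpha_2,\gamma$ smooth and real. Since $d\log r\wedge d\theta=|w|^{-2}dx\wedge dy$, we have
\begin{equation}\label{nondeg}
\omega\text{ is nondegenerate on }T(-\log|D|)\iff |w|^2\omega^n\text{ extends to a volume form}.
\end{equation}
A closed nondegenerate elliptic 2-form is called an \emph{elliptic symplectic form}.

Suppose that $D$ is co-oriented. Along $D$, the sections $r\del_r,\del_\theta$ span the kernel of the anchor, and they do not depend on the local equation $w$, because $d\log w$ changes only by a smooth form. The \emph{elliptic residue} of $\omega$ is $\Res_q\omega=\omega(r\del_r,\del_\theta)|_D=c|_D$. When it vanishes, $i_{r\del_r}\omega|_D$ descends to a 1-form on $D$, the \emph{radial residue} $\Res_r\omega=j^*\alpha_2$.

\begin{lemma}\label{imag}
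Let $D$ be a complex divisor. The imaginary parts of logarithmic 2-forms are precisely the elliptic 2-forms with zero elliptic residue. For $\sigma$ as in~\eqref{logform}, we have $\Res_r\Im\sigma=j^*\Im\alpha$.
\end{lemma}

\begin{proof}
The imaginary part of~\eqref{logform} is~\eqref{ellform} with $c=0$, $\alpha_1+i\alpha_2=\alpha$ and $\gamma=\Im\beta$. Conversely, if $c|_D=0$, write $c=c_1x+c_2y$. Then
\[
c\,d\log r\wedge d\theta=d\log r\wedge(c_1dy-c_2dx),
\]
so after changing $\alpha_2$ we may take $c=0$. Hence $\omega$ is locally the imaginary part of a logarithmic form, and a real partition of unity makes this form global.
\end{proof}

A Poisson structure $Q$ is called \emph{elliptic log symplectic} if its Pfaffian $Q^n$, a section of $\wedge^{2n}TM$, defines an elliptic divisor. The next lemma allows us to speak of the residues of $Q^{-1}$. It is~\cite[Lemma 3.4]{CG}; see~\cite{Klaasse} for a general theory of such lifts.

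\begin{lemma}\label{lift}
The elliptic log symplectic Poisson structures are precisely the inverses of elliptic symplectic forms, the elliptic divisor being that of the Pfaffian.
\end{lemma}

\begin{proof}
Suppose that locally $Q^n=|w|^2v$, with $v$ nowhere zero. A Hamiltonian vector field $X$ preserves $Q^n$, so $X(|w|^2)/|w|^2=-(L_Xv)/v$ is smooth and $X$ is a section of $T(-\log|D|)$. Taking the coordinates as Hamiltonians, we see that $Q(d\log w,\xi)$ and $Q(\xi,d\log\ol w)$ are smooth for every smooth 1-form $\xi$. The remaining coefficient $u=Q(d\log w,d\log\ol w)$ is then smooth by Lemma~\ref{ext}, since
\[
wu=Q(dw,d\log\ol w),\qquad \ol wu=Q(d\log w,d\ol w).
\]
So $Q$ is a section of $\wedge^2T(-\log|D|)$. It is nondegenerate because $|w|^2v$ generates $\wedge^{2n}T(-\log|D|)$, and its inverse is closed because $Q$ is Poisson. Conversely, the inverse of an elliptic symplectic form is a smooth Poisson structure, whose Pfaffian is $|w|^2$ times a nowhere vanishing section by~\eqref{nondeg}.
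\end{proof}

\section{Generalized complex structures}\label{sec2}

The material of this section is standard~\cite[\S\S1--3]{Gualtieri}. Let $H$ be a closed real 3-form. A \emph{generalized complex structure} on $(M,H)$ is a complex structure $\JJ$ on $\TT M=TM\oplus T^*M$ which preserves the natural pairing and whose $+i$-eigenbundle $L$ is closed under the bracket
\[
[X+\xi,Y+\eta]_H=[X,Y]+L_X\eta-i_Yd\xi+i_Xi_YH.
\]
This integrability condition is the vanishing of the tensor $\langle[\cdot,\cdot]_H,\cdot\rangle$ on $L$, so it may be checked on a dense open set. The component $Q:T^*M\to TM$ of $\JJ$ is the \emph{underlying Poisson structure}. A real 2-form $b$ acts on $\TT M$ by $e^b(X+\xi)=X+\xi+i_Xb$, and the pairs $(\JJ,H)$ and $(e^b\JJ e^{-b},H+db)$ are said to be \emph{gauge equivalent}.

\subsection{Pure spinors}

Let $\TT_\CC M$ act on forms by $(X+\xi)\cdot\rho=i_X\rho+\xi\wedge\rho$. We use two facts of linear algebra~\cite{Chevalley}, \cite[\S1.1]{Gualtieri}. First, taking annihilators is a bijection from lines of \emph{pure spinors} to maximal isotropic subspaces. Here a pure spinor is a nonzero multiple of $\theta_1\wedge\dots\wedge\theta_k\wedge e^{-\beta}$, with $k\geq0$ independent complex covectors $\theta_l$ and a complex 2-form $\beta$, and its annihilator is
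\begin{equation}\label{ann}
L=\{Y+\eta\ :\ \theta_1(Y)=\dots=\theta_k(Y)=0,\quad \eta-i_Y\beta\in\langle\theta_1,\dots,\theta_k\rangle\}.
\end{equation}
Second, the annihilator of a pure spinor $\rho$ satisfies $L\cap\ol L=0$ if and only if the pairing $(\rho,\ol\rho)=(\rho^\top\wedge\ol\rho)_{2n}$ is nonzero. Subscripts denote homogeneous components, and $\top$ reverses the order of the factors in a product of 1-forms.

Consequently, an orthogonal complex structure on $\TT M$ is the same as a line bundle $K\subset\wedge^\bullet T^*_\CC M$, its \emph{canonical bundle}, generated at each point by a pure spinor with $(\rho,\ol\rho)\neq0$.

\begin{definition}
A generalized complex structure is \emph{stable} if the section $\rho\mapsto\rho_0$ of $K^*$ is transverse to zero. The resulting complex divisor $D$ is the \emph{anticanonical divisor}; its local equations are the functions $w=\rho_0$, for $\rho$ a local trivialization of $K$.
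\end{definition}

\subsection{The symplectic locus}

Where $w=\rho_0$ is nonzero, we have $\rho=we^{-\sigma}$ for a complex 2-form $\sigma$, and $L$ is the graph $\Gamma_\sigma=\{X+i_X\sigma\}$.\footnote{In~\cite{CG} the spinor of $\Gamma_\sigma$ is written $e^{\sigma}$. This amounts to the opposite sign convention for the action of vectors on forms.} In particular $\sigma$ does not depend on the trivialization. Put $\omega=\Im\sigma$. Since $(e^{-\sigma})^\top\wedge e^{-\ol\sigma}=e^{2i\omega}$, we have
\begin{equation}\label{mukai}
(\rho,\ol\rho)=\frac{(2i)^n}{n!}\,|w|^2\omega^n.
\end{equation}
Cartan's formula gives $[X+i_X\sigma,Y+i_Y\sigma]_H=[X,Y]+i_{[X,Y]}\sigma+i_Xi_Y(H-d\sigma)$, so on this locus integrability is the equation
\begin{equation}\label{integ}
d\sigma=H.
\end{equation}
For real $X$, the imaginary part of $\JJ(X+i_X\sigma)=i(X+i_X\sigma)$ reads $\JJ(i_X\omega)=X+i_X\Re\sigma$, whence
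\begin{equation}\label{poisson}
Q=\omega^{-1}.
\end{equation}
Finally, a gauge transformation replaces $\rho$ by $e^{-b}\wedge\rho$. It therefore fixes $w$ and replaces $\sigma$ by $\sigma+b$.

\section{Stable structures as symplectic forms}\label{sec3}

\subsection{Complex log symplectic forms}

\begin{definition}
A \emph{complex log symplectic form} on $(M,H)$ consists of a complex divisor $D$ and a logarithmic 2-form $\sigma$ such that $d\sigma=H$ and the elliptic form $\Im\sigma$ is nondegenerate.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.2]{CG}}]\label{thmlog}
Stable generalized complex structures $\JJ$ on $(M,H)$ are in canonical bijection with complex log symplectic forms $(D,\sigma)$. Here $D$ is the anticanonical divisor of $\JJ$, and at every point of $M$ the $+i$-eigenspace of $\JJ$ is
\begin{equation}\label{push}
a_*\Gamma_\sigma=\{a(X)+\eta\ :\ X\in T(-\log D),\ \eta\in T^*_\CC M,\ a^*\eta=i_X\sigma\}.
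\end{equation}
Each local trivialization of the canonical bundle satisfies $\rho=\rho_0e^{-\sigma}$, so $\rho/\rho_0$ is a globally defined logarithmic form.
\end{theorem}

\begin{proof}
Let $\JJ$ be stable, and write $\rho=we^{-\sigma}$ on $M\setminus D$. The form $w\sigma=-\rho_2$ is smooth, and by~\eqref{integ} so is $dw\wedge\sigma=d(w\sigma)-wH$. The identity
\begin{equation}
\sigma=d\log w\wedge i_{\del_w}(w\sigma)+i_{\del_w}(dw\wedge\sigma)
\end{equation}
then shows that $\sigma$ is logarithmic. Its imaginary part is nondegenerate by~\eqref{mukai} and~\eqref{nondeg}.

Conversely, let $(D,\sigma)$ be a complex log symplectic form, written locally as in~\eqref{logform}. The form
\begin{equation}
\rho=we^{-\sigma}=(w-dw\wedge\alpha)\wedge e^{-\beta}
\end{equation}
is smooth, and $(\rho,\ol\rho)$ is nowhere zero by~\eqref{mukai} and~\eqref{nondeg}. In particular $\rho$ is nowhere zero. It is pure off $D$, and also on $D$, where it equals $-dw\wedge\alpha\wedge e^{-\beta}$. A change of local equation rescales $\rho$, so these forms span the canonical bundle of an orthogonal complex structure $\JJ$. By~\eqref{integ}, $\JJ$ is integrable off $D$, and hence everywhere. As $\rho_0=w$, it is stable with anticanonical divisor $D$. The two constructions are mutually inverse, since $\JJ$ and $\sigma$ determine one another on the dense set $M\setminus D$.

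It remains to identify~\eqref{push} with $L$ at a point of $D$. There, an element $X$ of $T(-\log D)$ is the same as a pair consisting of $Y=a(X)\in\ker dw$ and $\lambda=d\log w(X)\in\CC$, and
\[
\sigma(X,X')=\lambda\,\alpha(Y')-\lambda'\alpha(Y)+\beta(Y,Y').
\]
So $a^*\eta=i_X\sigma$ means that $\alpha(Y)=0$ and that $\eta-i_Y\beta-\lambda\alpha$ is a multiple of $dw$. Since $\lambda$ is arbitrary, $a_*\Gamma_\sigma$ is the annihilator~\eqref{ann} of $dw\wedge\alpha\wedge e^{-\beta}$, as required.
\end{proof}

\subsection{Gauge equivalence classes}

We now let $H$ vary. An elliptic symplectic form orients $M$, by~\eqref{nondeg}. Given a co-orientation of $D$, we orient $D$ so that the co-orientation followed by the orientation of $D$ gives that of $M$. By Poincar\'e duality, the Thom--Gysin map $j_*:H^1(D,\RR)\to H^3(M,\RR)$ is then characterized by
\begin{equation}\label{gysin}
\int_Mj_*\kappa\wedge\eta=\int_D\kappa\wedge j^*\eta
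\end{equation}
for all closed compactly supported $(2n-3)$-forms $\eta$.

\begin{theorem}[{\cite[Theorem 3.7]{CG}}]\label{thmell}
Fix the manifold $M$. To a closed 3-form $H$ and a stable generalized complex structure $\JJ$ on $(M,H)$, assign the underlying Poisson structure $Q$ and the co-orientation $\oo$ of the anticanonical divisor. This induces a bijection from gauge equivalence classes of pairs $(\JJ,H)$ to pairs $(Q,\oo)$, where $Q$ is an elliptic log symplectic Poisson structure with $\Res_qQ^{-1}=0$ and $\oo$ is a co-orientation of its degeneracy locus.

The bijection is equivariant under diffeomorphisms of $M$. Moreover, $\Res_rQ^{-1}$ is closed, and\footnote{The normalizing factor $2\pi$ is left implicit in the statement in~\cite{CG}; it can be seen in the proof of Theorem 1.13 there.}
\begin{equation}\label{flux}
[H]=2\pi\,j_*[\Res_rQ^{-1}]\in H^3(M,\RR).
\end{equation}
\end{theorem}

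\begin{proof}
Let $(D,\sigma)$ correspond to $\JJ$ under Theorem~\ref{thmlog}, and let $\omega=\Im\sigma$. This elliptic form is nondegenerate, it is closed because $H$ is real, and it has zero elliptic residue by Lemma~\ref{imag}. By~\eqref{poisson} and Lemma~\ref{lift}, $Q=\omega^{-1}$ is elliptic log symplectic, and $D$ factorizes its Pfaffian. Gauge transformations change neither $D$ nor $\omega$, so the map is well defined. It is equivariant because $Q$ and $K$ are naturally associated to $\JJ$.

\medskip
\noindent\textbf{Injectivity.} Suppose that $(\JJ,H)$ and $(\JJ',H')$ give the same pair $(Q,\oo)$. By Proposition~\ref{factor}, they have the same anticanonical divisor. The form $b=\sigma'-\sigma$ is real by~\eqref{poisson}, and $wb$ is smooth, so $b$ is smooth by Lemma~\ref{ext}. The identities $\JJ'=e^b\JJ e^{-b}$ and $H'=H+db$ hold off $D$, and hence everywhere.

\medskip
\noindent\textbf{Surjectivity.} Given $(Q,\oo)$, let $D$ be the complex divisor which factorizes $Q^n$ and induces $\oo$. By Lemmas~\ref{lift} and~\ref{imag}, $Q^{-1}$ is an elliptic symplectic form and equals $\Im\sigma$ for a logarithmic 2-form $\sigma$. The closed form $H=d\sigma$ is real because $Q^{-1}$ is closed, and $wH$ is smooth, so $H$ is smooth by Lemma~\ref{ext}. Thus $(D,\sigma)$ is a complex log symplectic form on $(M,H)$, and the stable structure given by Theorem~\ref{thmlog} is sent to $(Q,\oo)$.

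\medskip
\noindent\textbf{The class of $H$.} The form $B=\Re\sigma$ satisfies $dB=H$ off $D$, and is locally
\[
B=d\log r\wedge\Re\alpha-d\theta\wedge\Im\alpha+\Re\beta.
\]
Its coefficients are $O(1/r)$, and so are locally integrable. We claim that every compactly supported $(2n-3)$-form $\eta$ satisfies
\begin{equation}\label{stokes}
\int_M(H\wedge\eta+B\wedge d\eta)=2\pi\int_D\Res_r\omega\wedge j^*\eta.
\end{equation}
Off $D$, the integrand on the left is $d(B\wedge\eta)$, so both sides vanish if the support of $\eta$ misses $D$. By a partition of unity, we may therefore assume that $\eta$ is supported in one of our charts. By Stokes' theorem on $\{r\geq\varepsilon\}$, the left side is the limit as $\varepsilon\to0$ of
\[
-\int_{r=\varepsilon}B\wedge\eta=\int_{r=\varepsilon}d\theta\wedge\Im\alpha\wedge\eta+O(\varepsilon),
\]
where $\{r=\varepsilon\}$ is oriented as the boundary of $\{r\leq\varepsilon\}$. This limit is $2\pi\int_Dj^*(\Im\alpha\wedge\eta)$, which proves~\eqref{stokes} by Lemma~\ref{imag}.

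If $\eta$ is the derivative of a compactly supported form, the left side of~\eqref{stokes} vanishes, and it follows that $\Res_r\omega$ is closed. Taking $\eta$ closed and comparing with~\eqref{gysin}, we obtain~\eqref{flux}.
\end{proof}

\begin{remark}
The gauge transformation $b=\sigma'-\sigma$ in the proof is unique. Its construction does not require integrability, since it depends only on Proposition~\ref{factor}, on~\eqref{mukai} and~\eqref{poisson}, and on the smoothness of $w\sigma=-\rho_2$. So even a non-integrable $\JJ$ with transverse anticanonical section is determined by $(Q,\oo)$, up to conjugation by a unique $e^b$.
\end{remark}

\begin{example}
We illustrate the role of the co-orientation and of the constant in~\eqref{flux}. Let $M=\CC P^1\times T^2$, with affine coordinate $w=re^{i\theta}$ on the first factor and flat coordinate $z=z_1+iz_2$ on the second. The form $\tau=d\log w\wedge dz$ is complex log symplectic, with $H=0$, for the divisor with local equations $w$ and $1/w$.

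Now choose a smooth function $h(r)$ equal to $1$ near $0$ and to $-1$ near $\infty$, and put $\sigma=h\Re\tau+i\Im\tau$. Near $\infty$ we have $\sigma=d\log(1/\ol w)\wedge d\ol z$. So $\sigma$ defines a stable structure with the same Poisson structure as $\tau$, but with the opposite co-orientation along $\{\infty\}\times T^2$. Its 3-form is $H=-dh\wedge d\theta\wedge dz_2$, whose class is $4\pi\,\mu\cup[dz_2]$, where $\mu\in H^2(\CC P^1,\RR)$ has integral $1$. The radial residues at $0$ and $\infty$ are $dz_2$ and $-dz_2$, and the Thom classes of these components are $\mu$ and $-\mu$. Hence $j_*[\Res_rQ^{-1}]=2\,\mu\cup[dz_2]$, in agreement with~\eqref{flux}.
\end{example}

\end{document}
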